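\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=20truemm,right=20truemm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
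\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\jy}{\langle y\rangle}

\title[Minimal mass blow-up with an arbitrary potential]{Minimal mass blow-up solutions for nonlinear Schr\"odinger equations with an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mass-critical equation
\[
i\frac{\partial u}{\partial t}+\Delta u+|u|^{\frac4N}u+Vu=0
\]
in $\R^N$, $N\ge1$, for a real potential $V\in L^p+L^\infty$ with $p\ge1$ and $p>N/2$. Solutions below the mass of the ground state $Q$ are global. Blow-up at the threshold $\|u\|_2=\|Q\|_2$ was known for potentials that are differentiable or have an explicit singularity. We prove that it occurs for every potential in this class. In fact, almost every point of $\R^N$ is the blow-up point of critical-mass solutions with rate $|t|^{-1}$, whose asymptotic velocity and speed of contraction can be prescribed. The exceptional set can contain any given null set. The proof reduces the equation to Newton's law in a half-space without differentiating $V$, and controls this law at almost every boundary point by a martingale flow. The same reduction gives other rates, including infinite time blow-up with exponential growth for smooth compactly supported potentials.
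\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the mass-critical nonlinear Schr\"odinger equation
\begin{equation}\tag{NLS}
i\frac{\partial u}{\partial t}+\Delta u+|u|^{\frac4N}u+Vu=0
\end{equation}
in $\R^N$, $N\ge1$. The potential $V$ is real-valued, and our only assumption on it is
\begin{equation}\label{V}
V\in L^p(\R^N)+L^\infty(\R^N)\quad\text{for some }p\in[1,\infty)\text{ with }p>\frac N2 .
\end{equation}
This is the usual class for the Cauchy problem in $H^1$. It contains the inverse potentials $\pm|x|^{-2\sigma}$, $0<\sigma<\min\{\frac N2,1\}$, studied by Matsui \cite{Minv}. By \cite[Chapter 4]{Caz}, each initial value in $H^1$ generates a maximal solution in $C_tH^1\cap C^1_tH^{-1}$, which is unique even in $L^\infty_tH^1\cap W_t^{1,\infty}H^{-1}$. It conserves the $L^2$-norm and the energy
\[
E(u):=E_{\rm crit}(u)-\frac12\int V|u|^2,\qquad E_{\rm crit}(u):=\frac12\|\nabla u\|_2^2-\frac1{2+\frac4N}\|u\|_{2+\frac4N}^{2+\frac4N}.
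\]
If the maximal time $T^*$ is finite, then $\|\nabla u(t)\|_2\to\infty$ as $t\nearrow T^*$.

\subsection{Critical problem}
Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $-\Delta Q+Q-Q^{1+4/N}=0$ (see \cite{Kw}). Put
\[
M:=\|Q\|_2^2,\qquad A:=\||y|Q\|_2^2 .
\]
Weinstein \cite{W83} proved that $E_{\rm crit}(Q)=0$ and
\begin{equation}\label{GN}
E_{\rm crit}(u)\ge\frac12\|\nabla u\|_2^2\Bigl(1-\bigl(\|u\|_2/\|Q\|_2\bigr)^{\frac4N}\Bigr).
\end{equation}
Under \eqref{V} we have $\int|V||u|^2\le\delta\|\nabla u\|_2^2+C_\delta\|u\|_2^2$ for every $\delta>0$. Hence all solutions with $\|u\|_2<\|Q\|_2$ are global and bounded in $H^1$. A solution that has the \emph{critical mass} $\|u\|_2=\|Q\|_2$ and blows up in finite time is therefore called a \emph{minimal-mass blow-up solution}.

For $z=(\xi,\lambda)$ in the half-space $\HH:=\R^N\times(0,\infty)$, $q=(v,a)\in\R^N\times\R$ and $\gamma\in\R$, set
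\begin{equation}\label{profile}
Q_{z,q,\gamma}(x):=\frac1{\lambda^{N/2}}Q\Bigl(\frac{x-\xi}\lambda\Bigr)e^{i\Theta(x)},\qquad \Theta(x):=\gamma+\frac{v\cdot(x-\xi)}2+\frac{a|x-\xi|^2}{4\lambda}.
\end{equation}
If $V=0$, this is a solution as soon as $z'=q$, $q'=0$ and $\gamma'=\lambda^{-2}+|v|^2/4$. It blows up when $z$ reaches the boundary of $\HH$, and by Merle's theorem \cite{Me93} there are no other minimal-mass blow-up solutions. A potential destroys the symmetries behind these formulas. The basic question is for which potentials minimal-mass blow-up survives.

\subsection{Main results}
Our first theorem shows that it always does. Below, $V(x_0)$ denotes the Lebesgue value of $V$ at $x_0$.

\begin{theorem}[Minimal-mass blow-up at almost every point]\label{main}
Assume \eqref{V}. There is a set $\mathcal R\subset\R^N$, whose complement has measure zero, with the following property. For all $x_0\in\mathcal R$, $a_0>0$ and $v_0\in\R^N$, there exist $t_0<0$ and a solution $u\in C([t_0,0),H^1)$ of (NLS) with
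\[
\|u\|_2=\|Q\|_2,\qquad E(u)=\frac{Aa_0^2+M|v_0|^2}8-\frac M2V(x_0),
\]
which blows up at $T^*=0$. Moreover,
\[
\bigl\|u(t)-Q_{z(t),q(t),\gamma(t)}\bigr\|_{H^1}=O(|t|)\qquad(t\nearrow0)
\]
for some continuous parameters satisfying
\[
\lambda(t)=a_0|t|(1+o(1)),\qquad \xi(t)=x_0+v_0t+o(|t|),\qquad q(t)\to(v_0,-a_0).
\]
The set $\mathcal R$ contains every point $x_0$ at which
\begin{equation}\label{Dini}
\int_0^1\Bigl(r^{-N}\int_{|x-x_0|<r}|V(x)-V(x_0)|^p\,dx\Bigr)^{1/p}\frac{dr}r<\infty .
\end{equation}
\end{theorem}

In particular, $|u(t)|^2\rightharpoonup M\delta_{x_0}$ and $|t|\,\|\nabla u(t)\|_2\to\|\nabla Q\|_2/a_0$. The theorem also determines the possible energy levels, except for the lowest one.

\begin{corollary}[Energy levels]\label{energy}
Assume \eqref{V} and let $E_*:=-\frac M2\esssup V\in[-\infty,\infty)$. No critical-mass solution has energy below $E_*$. Every $E_0>E_*$ is the energy of a minimal-mass blow-up solution.
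\end{corollary}

The words ``measure zero'' in Theorem \ref{main} cannot be improved.

\begin{theorem}[Optimality of the exceptional set]\label{optimal}
For every null set $\mathcal N\subset\R^N$ there is a potential $V\in\bigcap_{1\le r<\infty}L^r(\R^N)$ such that no critical-mass solution satisfies $|u(t_n)|^2\rightharpoonup M\delta_{x_0}$ along any sequence of times with $x_0\in\mathcal N$.
\end{theorem}

At special points and special energies, the potential does change the rate. Our method covers this situation as well.

\begin{theorem}[Other blow-up rates]\label{rates}
Assume \eqref{V}. Suppose that $V$ is even and that $V(x)=V_0|x|^\alpha(1+o(1))$ as $x\to0$, where $V_0>0$ and $\alpha>-1$. Put $\omega:=2(V_0/A)^{1/2}\||y|^{\alpha/2}Q\|_2$. There is an even critical-mass solution with $E(u)=0$ such that, as $t\nearrow T^*$,
\[
\bigl\|u(t)-Q_{(0,\lambda(t)),(0,a(t)),\gamma(t)}\bigr\|_{H^1}\to0,\qquad\lambda(t)\|\nabla u(t)\|_2\to\|\nabla Q\|_2 ,
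\]
where the parameters are continuous and the following hold.
\begin{itemize}
\item[(i)] If $\alpha<2$, then $T^*=0$ and $\lambda(t)=\bigl((1-\frac\alpha2)\omega|t|\bigr)^{\frac2{2-\alpha}}(1+o(1))$.
\item[(ii)] If $\alpha=2$, then $T^*=\infty$ and $\log\lambda(t)=-2\sqrt{V_0}\,t\,(1+o(1))$.
\item[(iii)] If $\alpha>2$, then $T^*=\infty$ and $\lambda(t)=\bigl((\frac\alpha2-1)\omega t\bigr)^{-\frac2{\alpha-2}}(1+o(1))$.
\end{itemize}
\end{theorem}

\subsection{Outline of proof}
Section \ref{sec:prelim} collects estimates for the nonlinearity and the potential, and constructs a smoothing operator.

In Section \ref{sec:profile}, we decompose a solution into the profile \eqref{profile} and a remainder. The profile feels the potential only through the average
\begin{equation}\label{W}
W(z):=\int V(\xi+\lambda y)Q(y)^2dy,
\end{equation}
which is a smooth function on $\HH$ however rough $V$ is.

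In Section \ref{sec:law}, we study Newton's law in $\HH$ with potential $W$. At distance $t$ from a Lebesgue point, the force is only $o(1/t)$, which need not be integrable. We show that for almost every $x_0$ it has the cancellation of a martingale in $x_0$, and that this cancellation persists along curved trajectories.

In Section \ref{sec:mod}, we show that the parameters obey Newton's law up to errors controlled by the remainder.

In Section \ref{sec:MEF}, we estimate the remainder. Its energy is the difference between the conserved energy of the solution and the energy of the profile, so it can be differentiated in time without differentiating $V$. We correct it by a virial term that is truncated in both space and frequency.

Section \ref{sec:boot} closes the estimates, and Section \ref{sec:proof} obtains the solutions by compactness. Theorem \ref{optimal} is proved in the appendix.

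\subsection{Previous results}
For linear and quadratic potentials, explicit transformations reduce (NLS) to the case $V=0$; see Carles and Nakamura \cite{CN} and Carles \cite{C}. The first result for a general class of potentials is the following.

\begin{theorem}[Banica, Carles and Duyckaerts \cite{BCD}]
Let $N\le2$, and let $V\in C^2$ be bounded together with its derivatives of order at most two. Then every point is the blow-up point of a minimal-mass solution with rate $|t|^{-1}$.
\end{theorem}

Matsui \cite{Mpot} treated all dimensions for $V\in C^{1,1}_{\rm loc}$ under growth conditions. The weakest regularity assumption we know of is in his later paper, which also allows smooth confining terms and an inhomogeneous nonlinearity.

\begin{theorem}[Matsui \cite{Mgr}]
Assume \eqref{V} with $p\ge2$. Suppose that $\nabla V$ is the sum of an $O(1+|x|)$ term and a function in $L^{r}$, where $r\ge2$ and $r>N$. Suppose also that $V$ is locally Lipschitz or that $|V(x)|\lesssim|x|^ce^{C|x|}$ for some $c,C>0$. Then there is a minimal-mass solution that blows up at the origin with rate $|t|^{-1}$.
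\end{theorem}

It is suggested in \cite{Mgr} that one weak derivative of $V$ is close to the limit. Some potentials with an explicit singularity have been treated separately.

\begin{theorem}[Matsui \cite{Minv}]
Let $V=|x|^{-2\sigma}$ with $0<\sigma<\min\{\frac N2,1\}$. At each energy level there is a radial minimal-mass blow-up solution with rate $|t|^{-1/(1+\sigma)}$. If $V=-|x|^{-2\sigma}$ and $N\ge2$, then all radial critical-mass solutions are global and bounded in $H^1$.
\end{theorem}

See \cite{Msing,TX} for other explicit singularities. These works follow the method of Rapha\"el and Szeftel \cite{RS} and of Le Coz, Martel and Rapha\"el \cite{LMR}, who considered an inhomogeneous and a double power nonlinearity, respectively.

\subsection{Comments regarding the main results}
Theorem \ref{main} requires no differentiability, continuity, sign or symmetry of $V$. For a general bounded measurable potential, we know of no earlier construction of a blow-up solution of any mass. If $V$ is locally H\"older or Dini continuous, then \eqref{Dini} gives $\mathcal R=\R^N$. For $V=-|x|^{-2\sigma}$, it gives $\mathcal R\supset\R^N\setminus\{0\}$, so the radial symmetry in the non-existence result of \cite{Minv} is essential.

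For $\alpha=-2\sigma$ with $\sigma<\frac12$, Theorem \ref{rates} gives the rate of \cite{Minv}, now for potentials that may be rough away from the singular point. It does not cover $\sigma\ge\frac12$. Part (ii) has an explicit counterpart for the unbounded potential $V_0|x|^2$, through the transformation in \cite{C}. Here $V$ may belong to $C_c^\infty$. We do not address the uniqueness of the solutions that we construct.

Several ingredients come from earlier work. The construction by compactness goes back to Merle \cite{Me90}, and the mixed energy--virial functional to \cite{RS}. Conservation of energy is used in \cite{Mgr} to lower the regularity of $V$. Effective Newton laws for stable solitons appear in \cite{FGJS}, and for singular perturbations in \cite{HZ,AS}. Smoothing operators are used in virial estimates in \cite{KMM}. Section \ref{sec:law} combines Gordin's martingale--coboundary decomposition \cite{G}, the comparison of convolutions with dyadic martingales (see \cite{JSW}), and a discrete form of the theory of stochastic flows \cite{Ku}. Its conclusion is in the spirit of the almost everywhere asymptotics of Christ and Kiselev \cite{CK}.

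\subsection{Notations}
We write $(u,w)_2:=\re\int u\overline w$, also for the duality between distributions and test functions. \emph{A norm $\|\cdot\|$ without subscript is the $H^1(\R^N)$-norm.} A prime denotes $d/dt$. We identify $\mathbb C$ with $\R^2$ and put
\begin{gather*}
\jy:=(1+|y|^2)^{1/2},\qquad f(\zeta):=|\zeta|^{\frac4N}\zeta,\qquad F(\zeta):=\frac{|\zeta|^{2+\frac4N}}{2+\frac4N},\qquad\Lambda:=\frac N2+y\cdot\nabla,\\
U\eta:=df(Q)\eta=Q^{\frac4N}\Bigl(\bigl(1+\tfrac4N\bigr)\re\eta+i\im\eta\Bigr),\qquad L:=-\Delta+1-U .
\end{gather*}
Thus $L\eta=L_+\re\eta+iL_-\im\eta$ with the usual operators $L_\pm$. Let $\rho$ be the real radial solution of $L\rho=|y|^2Q$. We denote by $\cY$ the set of smooth functions $\psi$ such that $\psi$ and each of its derivatives is $O(\jy^kQ)$ for some $k$. The symbols $\lesssim$ and $\approx$ hide positive constants, and $\lesssim_\delta$ indicates that the constant depends on $\delta$.

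\section{Preliminaries}\label{sec:prelim}
The following facts are standard; see \cite{W85,RS} and \cite[Section 2]{Mpot}.

\begin{proposition}\label{Qfacts}
We have $Q,\rho\in\cY$ and $Q\lesssim e^{-|y|}$, and every derivative of $Q$ is $O(Q)$. Moreover,
\[
L\Lambda Q=-2Q,\qquad L\partial_jQ=0,\qquad L(i|y|^2Q)=-4i\Lambda Q,\qquad L(iy_jQ)=-2i\partial_jQ,\qquad(Q,\rho)_2=\frac A2 .
\]
There is $\mu>0$ such that, for all $\eps\in H^1$,
\begin{equation}\label{coer}
(L\eps,\eps)_2\ge\mu\|\eps\|^2-\frac1\mu\Bigl((\eps,Q)_2^2+|(\eps,yQ)_2|^2+(\eps,|y|^2Q)_2^2+(\eps,i\rho)_2^2\Bigr).
\end{equation}
\end{proposition}

In the next two lemmas, $\eps\in H^1$ satisfies $\|\eps\|\le1$, and $\eta$ is any measurable function with $|\eta|=|\eps|$.

\begin{lemma}[The nonlinearity]\label{nonlin}
Let $R(\eta):=f(Q+\eta)-f(Q)-U\eta$ and $\psi\in\cY$. Then $|(R(\eta),\psi)_2|\lesssim\|\eps\|^2$. If $\psi$ is real, then
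\[
(R(\eta),\psi)_2=\frac2N\bigl(Q^{-1}\psi\,U\eta,\eta\bigr)_2+O(\|\eps\|^{2+\frac1N}).
\]
Furthermore,
\[
\int\bigl(F(Q+\eta)-F(Q)-f(Q)\re\eta\bigr)=\frac12(U\eta,\eta)_2+O(\|\eps\|^{2+\frac1N}).
\]
\end{lemma}

\begin{proof}
Taylor's formula for $|\zeta|\le\frac12$ and direct estimates for $|\zeta|\ge\frac12$ give
\begin{align*}
|f(1+\zeta)-1-df(1)\zeta|&\lesssim|\zeta|^2+|\zeta|^{2+\frac3N},\\
\bigl|\re\bigl(f(1+\zeta)-1-df(1)\zeta\bigr)-\tfrac2N\,df(1)\zeta\cdot\zeta\bigr|&\lesssim|\zeta|^{2+\frac1N}+|\zeta|^{2+\frac3N},\\
\bigl|F(1+\zeta)-F(1)-\re\zeta-\tfrac12\,df(1)\zeta\cdot\zeta\bigr|&\lesssim|\zeta|^{2+\frac1N}+|\zeta|^{2+\frac4N}.
\end{align*}
Take $\zeta=\eta/Q$. Multiply the first two lines by $Q^{1+4/N}|\psi|\lesssim\jy^kQ^{2+4/N}$ and the third by $Q^{2+4/N}$. Each term on the right becomes a bounded function times $|\eps|^r$ with $2\le r\le2+\frac4N$, and the Sobolev inequality applies.
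\end{proof}

For $z=(\xi,\lambda)\in\HH$, define the rescaled potential and its local size by
\[
\cV(y):=\lambda^2V(\xi+\lambda y),\qquad\kappa=\kappa(z):=\|e^{-|y|/2}\cV\|_p .
\]

\begin{lemma}[The potential]\label{pot}
For $\psi\in\cY$ and $\lambda\le1$,
\[
|(\cV Q,\psi)_2|\lesssim\kappa,\qquad|(\cV\eta,\psi)_2|\lesssim\kappa\|\eps\|,\qquad|(\cV\eps,\eps)_2|\lesssim\lambda^{2-\frac Np}\|\eps\|^2 .
\]
\end{lemma}

\begin{proof}
Let $p'$ be the conjugate exponent of $p$. By \eqref{V}, $H^1\subset L^{2p'}$. Since $|\psi|\lesssim e^{-3|y|/4}$, we have
\[
|(\cV\eta,\psi)_2|\lesssim\kappa\|e^{-|y|/4}\eps\|_{p'}\lesssim\kappa\|\eps\|_{2p'},
\]
and likewise with $Q$ in place of $\eta$. Finally, $\cV$ is the sum of a function with $L^p$-norm $O(\lambda^{2-N/p})$ and a function with $L^\infty$-norm $O(\lambda^2)$.
\end{proof}

\begin{lemma}[Truncation in space and frequency]\label{trunc}
For each $\delta\in(0,1)$ there is an integral operator $\Pi$, with real kernel in $C_c^\infty(\R^N\times\R^N)$, such that for all $\eps\in H^1$,
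\[
\|\Pi\eps\|_2\le\|\eps\|_2,\qquad\|\Pi\eps\|\le C\|\eps\|,\qquad\|\jy^{-1}(\Pi\eps-\eps)\|_2+\|\jy[\Pi,L]\eps\|_2\le\delta\|\eps\|.
\]
The constant $C$ is independent of $\delta$.
\end{lemma}

\begin{proof}
Let $r$ be large, and let $\vartheta\ge0$ be a smooth function of integral one supported in $|y|\le1/r$. Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
\chi(y):=\chi_0\Bigl(\frac{\log\jy}{\log r}\Bigr),\qquad\Pi\eps:=\chi\,(\vartheta*\eps).
\]
Then $\jy(|\nabla\chi|+|\Delta\chi|)\lesssim1/\log r$, and the first two bounds are clear. Since $\chi=1$ where $\jy\le r$, and $\|\vartheta*\eps-\eps\|_2\le\|\eps\|/r$, we have $\|\jy^{-1}(\Pi\eps-\eps)\|_2\le2\|\eps\|/r$. Next,
\begin{align*}
[\Pi,-\Delta]\eps&=2\nabla\chi\cdot(\vartheta*\nabla\eps)+(\Delta\chi)\,\vartheta*\eps,\\
[\Pi,U]\eps(y)&=\chi(y)\int\vartheta(y-\tilde y)\bigl(U(\tilde y)-U(y)\bigr)\eps(\tilde y)\,d\tilde y .
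\end{align*}
After multiplication by $\jy$, these have $L^2$-norms $O(\|\eps\|/\log r)$ and $O(\|\eps\|/r)$, because $\nabla U$ decays exponentially.
\end{proof}

The value of $\Pi g$ at a point, and of any of its derivatives, is the pairing of $g$ with a member of a bounded family of test functions in $C_c^\infty\subset\cY$. Therefore each bound for $(g,\psi)_2$ with $\psi\in\cY$ used below also bounds $\|\Pi g\|$, with a constant depending on $\delta$.

\section{The blow-up profile and decomposition}\label{sec:profile}
Given parameters $(z,q,\gamma)$, we put
\[
b:=\lambda a,\qquad\beta:=\lambda v,\qquad\nu:=\lambda|q|,\qquad\varphi(y):=\frac{\beta\cdot y}2+\frac{b|y|^2}4 .
\]
For $u\in H^1$, we define $\eps\in H^1$ and $\eta:=e^{-i\varphi}\eps$ by
\begin{equation}\label{decomp}
u(x)=\frac{e^{i\gamma}}{\lambda^{N/2}}\bigl(Qe^{i\varphi}+\eps\bigr)(y)=\frac{e^{i\Theta(x)}}{\lambda^{N/2}}(Q+\eta)(y),\qquad y=\frac{x-\xi}\lambda .
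\end{equation}
The energy will control $\eps$, whereas the equation is simpler for $\eta$. Note that
\begin{equation}\label{etaeps}
|\eta|=|\eps|,\qquad|\eta-\eps|\lesssim\nu\jy^2|\eps|,\qquad\|u-Q_{z,q,\gamma}\|\le\lambda^{-1}\|\eps\|\quad(\lambda\le1).
\end{equation}

\begin{lemma}[Mass and energy of the profile]\label{hlemma}
We have $\|Q_{z,q,\gamma}\|_2=\|Q\|_2$ and
\[
E(Q_{z,q,\gamma})=h(z,q):=\frac{Aa^2+M|v|^2}8-\frac12W(z).
\]
The function $W$ in \eqref{W} is smooth on $\HH$, and
\begin{equation}\label{gradW}
\lambda^3\partial_\lambda W=-2(\cV Q,\Lambda Q)_2,\qquad\lambda^3\nabla_\xi W=-2(\cV Q,\nabla Q)_2 .
\end{equation}
\end{lemma}

\begin{proof}
Use $E_{\rm crit}(Qe^{i\varphi})=\frac12\int|\nabla\varphi|^2Q^2$, and differentiate $W=\int V(x)\lambda^{-N}Q((x-\xi)/\lambda)^2dx$ under the integral sign.
\end{proof}

For parameters of class $C^1$ in $t$, we define $\Mod:=(m_1,\dots,m_5)$ by
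\begin{gather*}
m_1:=\lambda(\lambda'-a),\qquad m_2:=\lambda(\xi'-v),\qquad m_3:=\lambda^2\Bigl(\gamma'-\frac{v\cdot\xi'}2+\frac{|v|^2}4\Bigr)-1,\\
m_4:=\lambda^3v'-bm_2,\qquad m_5:=\lambda^3a'-bm_1 ,
\end{gather*}
and we put
\[
\cM:=im_1\Lambda+im_2\cdot\nabla+m_3+\frac{m_4\cdot y}2+\frac{m_5|y|^2}4 .
\]

\begin{lemma}[The equation for $\eta$]
If $u$ solves (NLS), then
\begin{equation}\label{eqeta}
i\lambda^2\partial_t\eta=L\eta-R(\eta)-\cV(Q+\eta)+\cM(Q+\eta)
\end{equation}
holds when tested against functions in $\cY$.
\end{lemma}

\begin{proof}
We have $\nabla\Theta=(v+ay)/2$, $\Delta\Theta=Na/(2\lambda)$ and
\[
\lambda^2\bigl(\partial_t\Theta+|\nabla\Theta|^2\bigr)=1+m_3+\frac{m_4\cdot y}2+\frac{m_5|y|^2}4 .
\]
Substituting \eqref{decomp} into (NLS), we find that $w=Q+\eta$ satisfies
\[
i\lambda^2\partial_tw+\Delta w-w+f(w)+\cV w=\cM w .
\]
This is \eqref{eqeta}. The computation is legitimate because $(w,\psi)_2$ is the pairing of $u\in C^1_tH^{-1}$ with a Schwartz function depending smoothly on the parameters.
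\end{proof}

Let $\cO$ be the set of the $2N+3$ functions $\psi$ in the first row of the following table. The second row is obtained from parity and the identities $(Q,\Lambda Q)_2=0$, $(|y|^2Q,\Lambda Q)_2=-A$ and $(y_jQ,\partial_jQ)_2=-M/2$.
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\psi&\Lambda Q&\partial_jQ&i|y|^2Q&iy_jQ&\rho\\ \hline
(\cM Q,\psi)_2&-\frac A4m_5&-\frac M4m_{4,j}&-Am_1&-\frac M2m_{2,j}&\frac A2m_3+\frac14(|y|^2Q,\rho)_2m_5
\end{array}
\end{equation}
We call \eqref{decomp} a \emph{decomposition} if
\begin{equation}\label{orth}
(\eta,i\psi)_2=0\qquad\text{for all }\psi\in\cO .
\end{equation}

\begin{lemma}[Decomposition]\label{declemma}
There is $c_0>0$ with the following property. Let $u$ be a solution such that $u(t_1)$ has a decomposition with $\|\eps\|<c_0$. Then its parameters extend uniquely to $C^1$ functions satisfying \eqref{orth} near $t_1$. The solution and the decomposition can be continued as long as $\|\eps\|\le c_0/2$ and $(z,q)$ stays in a compact subset of $\HH\times\R^{N+1}$.
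\end{lemma}

\begin{proof}
The quantities in \eqref{orth} are $C^1$ functions of $t$ and of the parameters. The part of $\Mod$ that is linear in $(z',q',\gamma')$ is an invertible triangular function of these derivatives. After this change of coordinates, \eqref{eqeta} shows that the differential of \eqref{orth} in the parameters is a multiple of the linear map
\[
(m_1,\dots,m_5)\mapsto\bigl((\cM(Q+\eta),\psi)_2\bigr)_{\psi\in\cO}.
\]
By \eqref{table}, this map is invertible for $\eta=0$. In general it differs from that case by $O(\|\eps\|_2)$, so the implicit function theorem applies. Under the stated bounds, $\|u\|$ and the derivatives of the parameters remain bounded. Thus both have limits at a finite endpoint, and the argument can be restarted there.
\end{proof}

\section{Approximate blow-up law}\label{sec:law}
If the remainder is ignored, the parameters follow Newton's law with Hamiltonian $h$:
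\[
z'=q,\qquad q'=D\nabla W(z),\qquad D:=\mathrm{diag}\Bigl(\frac2M,\dots,\frac2M,\frac2A\Bigr).
\]
It is convenient to reverse time, so that trajectories leave the boundary of $\HH$ at $t=0$. We need to know that their velocity hardly changes near $t=0$, even when the law is slightly perturbed.

\begin{definition}[Regular points]\label{regular}
A point $x\in\R^N$ is \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(i)] There is a number $V(x)$ such that
\[
\varpi(r):=\Bigl(r^{-N}\int_{|\tilde x-x|<r}|V(\tilde x)-V(x)|^pd\tilde x\Bigr)^{1/p}\to0\qquad(r\to0).
\]
\item[(ii)] For every closed ball $B\subset\HH$ and every $\delta>0$, there is $t_*>0$ with the following property. Let $(z,q)$ be a $C^1$ curve on $[t_1,t_2]\subset(0,t_*]$, and put $e(t):=(z(t)-(x,0))/t$. Suppose that
\begin{equation}\label{pseudo}
e(t),q(t)\in B,\qquad e(t_1)=q(t_1),\qquad|z'-q|\le t,\qquad|q'-D\nabla W(z)|\le1 .
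\end{equation}
Then $|e(t)-q(t_1)|+|q(t)-q(t_1)|\le\delta$ on $[t_1,t_2]$.
\end{itemize}
We denote the set of regular points by $\mathcal R$.
\end{definition}

\begin{proposition}\label{ae}
Almost every point is regular. Every point satisfying \eqref{Dini} is regular.
\end{proposition}

For $x\in\R^N$, $t>0$ and $e=(\xi,\lambda)\in\HH$, the rescaled force is
\begin{equation}\label{Phi}
\begin{split}
\Phi(t,e)&:=tD\nabla W\bigl((x,0)+te\bigr)=\int V(x+ty)K(y,e)\,dy,\\
K(y,e)&:=D\nabla_e\Bigl(\lambda^{-N}Q\Bigl(\frac{y-\xi}\lambda\Bigr)^2\Bigr).
\end{split}
\end{equation}
The kernel $K$ and its derivatives decay exponentially in $y$, locally uniformly in $e$. Since the mass of the profile does not depend on $e$, we have $\int K(y,e)\,dy=0$.

Fix a closed ball $B\subset\HH$. For $k\ge0$, put
\[
I_k:=[2^{-k-1},2^{-k}],\qquad\Phi_k:=\sup_{t\in I_k}\|\Phi(t,\cdot)\|_{C^1(B)},\qquad\Gamma_k(e):=\int_{I_k}\Phi(t,e)\frac{dt}t .
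\]

\begin{lemma}[Martingale structure of the force]\label{mart}
For almost every $x$ there are compactly supported $C^1$ vector fields $d_k,r_k$ on $\R^{N+1}$ with the following properties.
\begin{itemize}
\item[(a)] We have
\[
\sum_{k\ge0}\bigl(\Phi_k^2+\|d_k\|_{C^1}^2+\|r_k\|_{C^1}^2\bigr)<\infty,\qquad\sum_{k\ge0}\|\Gamma_k-d_k-r_{k+1}+r_k\|_{C^0(B)}<\infty .
\]
\item[(b)] Define $\Psi_{k,k}:=\id$ and $\Psi_{k,j+1}:=\Psi_{k,j}-d_j\circ\Psi_{k,j}$ for $j\ge k$. For every $\delta>0$ there are arbitrarily large $k$ such that $\sup_{j\ge k}\|\Psi_{k,j}-\id\|_{C^1}\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\HH)$ with $\chi=1$ on $B$. We use the Hilbert spaces
\[
X:=H^{2N+4}(\R^{N+1},\R^{N+1})\subset C^{N+2},\qquad\mathcal X:=H^1\bigl((\tfrac12,1),X\bigr)\subset C\bigl([\tfrac12,1],X\bigr).
\]
The formula $\cK(y)(\tau,e):=\chi(e)\tau^{-N}K(y/\tau,e)$ defines an exponentially decaying $\mathcal X$-valued Schwartz function with $\int\cK=0$. Set
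\[
g_k[V](x):=\int V(x+2^{-k}y)\cK(y)\,dy\in\mathcal X .
\]
By \eqref{Phi}, this is the function $(\tau,e)\mapsto\chi(e)\Phi(2^{-k}\tau,e)$. Hence $\Phi_k\lesssim\|g_k[V](x)\|_{\mathcal X}$ and $\chi\Gamma_k=\mathcal Tg_k[V](x)$, where $\mathcal Tg:=\int_{1/2}^1g(\tau)\,d\tau/\tau$ is bounded from $\mathcal X$ to $X$.

\emph{Step 1. Reduction to $V\in L^2$.} Adding to $V$ a function $V^\flat$ such that $\sum_{k\ge0}\|g_k[V^\flat](x)\|_{\mathcal X}<\infty$ does not affect the conclusion at $x$. Fix $R_0>0$ and consider $|x|<R_0$. The part of $V$ in $|\cdot|>2R_0$ is of this type, by the decay of $\cK$.

The remaining part is in $L^1$. Its Calder\'on--Zygmund decomposition at height $\ell$ (see \cite[Chapters I and II]{St}) has the form $V^\sharp+\sum_nV_n$. Here $V^\sharp\in L^2$, each $V_n$ has mean zero and is supported in a cube with centre $x_n$ and side $l_n$, and
\[
\sum_nl_n^N\lesssim\ell^{-1},\qquad\sum_n\|V_n\|_1<\infty .
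\]
For $|x-x_n|>2\sqrt N\,l_n$, the mean value theorem gives
\[
\sum_k\|g_k[V_n](x)\|_{\mathcal X}\lesssim\|V_n\|_1\,l_n|x-x_n|^{-N-1}.
\]
The integral of the right-hand side over this region is $O(\|V_n\|_1)$. Thus $\sum_nV_n$ can be discarded at almost every $x$ outside a set of measure $O(\ell^{-1})$. Since $\ell$ and $R_0$ are arbitrary, we may assume that $V\in L^2$.

\emph{Step 2. Proof of (a).} For $k\in\mathbb Z$, write $g_k=g_k[V]$ and
\[
c_k^2:=\int|\widehat V(\zeta)|^2\min\{2^{-k}|\zeta|,2^k/|\zeta|\}\,d\zeta,\qquad\text{so that}\qquad\sum_kc_k^2\lesssim\|V\|_2^2 .
\]
In this step, $\|\cdot\|_2$ is the $L^2$-norm in $x$, with values in the relevant Hilbert space. Since $\|\widehat\cK(\zeta)\|_{\mathcal X}\lesssim\min\{|\zeta|,|\zeta|^{-2}\}$, Plancherel's theorem gives
\begin{equation}\label{LP}
\|g_k\|_2+2^{-k}\|\nabla_xg_k\|_2+2^{k/4}\bigl\||\nabla_x|^{-1/4}g_k\bigr\|_2\lesssim c_k .
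\end{equation}
In particular, $\sum_k\Phi_k^2<\infty$ for almost every $x$.

Let $\mathbb E_j$ be the operator of averaging in $x$ over the dyadic cubes of side $2^{-j}$, and let $\mathbb D_j:=\mathbb E_j-\mathbb E_{j-1}$. Then
\[
\|\mathbb D_jg\|_2\lesssim2^{-j}\|\nabla g\|_2,\qquad\|\mathbb E_jg\|_2\lesssim2^{j/4}\bigl\||\nabla|^{-1/4}g\bigr\|_2 .
\]
The first bound is Poincar\'e's inequality. The second is dual to $\||\nabla|^{1/4}\mathbb E_jg\|_2\lesssim2^{j/4}\|g\|_2$. That inequality follows by integrating
\[
\|(\mathbb E_jg)(\cdot+y)-\mathbb E_jg\|_2^2\lesssim\min\{1,2^j|y|\}\|g\|_2^2
\]
against $|y|^{-N-1/2}dy$. Both bounds extend to Hilbert-valued functions by expansion in an orthonormal basis. Combining them with \eqref{LP}, we obtain
\[
\|\Gamma_{j,k}\|_2\lesssim2^{-|j-k|/4}c_k,\qquad\text{where }\Gamma_{j,k}:=\mathbb D_j\mathcal Tg_k\quad(j,k\in\mathbb Z).
\]
Define
\[
d_j:=\sum_{l\in\mathbb Z}\Gamma_{j,l},\qquad r_k:=\sum_{l<k\le j}\Gamma_{j,l}-\sum_{j<k\le l}\Gamma_{j,l},
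\]
where the sums in $r_k$ run over $(j,l)$. These series converge in $L^2(\R^N,X)$, and
\[
\|d_k\|_2+\|r_k\|_2\lesssim\sum_l2^{-|k-l|/4}c_l .
\]
The right-hand side is square summable in $k$. Moreover,
\[
r_{k+1}-r_k=\sum_{j\ne k}\Gamma_{j,k}-\sum_{l\ne k}\Gamma_{k,l}=\mathcal Tg_k-d_k .
\]
This proves (a). As vector fields in $e$, all $d_j$ and $r_j$ are supported in $\supp\chi$. As a function of $x$, $d_j$ is constant on the dyadic cubes of side $2^{-j}$, and $\mathbb E_{j-1}d_j=0$.

\emph{Step 3. Proof of (b).} Let $Y:=H^{N+2}(\R^{N+1},\R^{N+1})\subset C^1$. If $d\in X$ and $w\in Y$ are supported in $\supp\chi$ and $\|w\|_Y\le1$, then $d\circ(\id+w)$ is also supported in $\supp\chi$, and
\begin{equation}\label{compose}
\|d\circ(\id+w)\|_Y\lesssim\|d\|_{C^{N+2}}\lesssim\|d\|_X .
\end{equation}
This follows from the chain rule and the product estimates in the algebra $H^{N+1}(\R^{N+1})$, which contains $\nabla w$.

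Fix $k$ and $\delta\in(0,1)$, and put $w_j:=\Psi_{k,j}-\id$. By induction, $w_j$ is supported in $\supp\chi$ and is constant in $x$ on the dyadic cubes of side $2^{-(j-1)}$. Let $T(x)$ be the first $j\ge k$ such that $\|w_j\|_Y>\delta$, with $T=\infty$ if there is none. Then
\[
w_{\min\{n,T\}}=-\sum_{j=k}^{n-1}1_{\{T>j\}}\,d_j\circ(\id+w_j).
\]
The $j$-th term is constant on the cubes of side $2^{-j}$. It is annihilated by $\mathbb E_{j-1}$, because it is linear in $d_j$, while $w_j$ and $1_{\{T>j\}}$ are constant on the larger cubes. Hence the terms are orthogonal in $L^2(\R^N,Y)$. By \eqref{compose},
\[
\delta^2\,|\{T\le n\}|\le\int\|w_{\min\{n,T\}}\|_Y^2\,dx\lesssim\sum_{j\ge k}\int\|d_j\|_X^2\,dx .
\]
Letting $n\to\infty$, we see that the measure of $\{x:\sup_j\|\Psi_{k,j}-\id\|_Y>\delta\}$ tends to zero as $k\to\infty$. Thus the set of $x$ that belong to these sets for all large $k$ is null. A sequence $\delta\to0$ now gives (b).
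\end{proof}

\begin{lemma}[Stability of the velocity]\label{velocity}
If (a) and (b) of Lemma \ref{mart} hold at $x$, then condition (ii) of Definition \ref{regular} holds at $x$ for the ball $B$.
\end{lemma}

\begin{proof}
Let $\delta\in(0,\frac12)$, take a large $k$ as in (b), and put $t_*=2^{-k}$. Consider a curve satisfying \eqref{pseudo}. The constants below depend neither on the curve nor on $k$. We have
\begin{equation}\label{ode}
tq'=\Phi(t,e)+O(t),\qquad\bigl(t(q-e)\bigr)'=q+tq'-z'=\Phi(t,e)+O(t).
\end{equation}
The sequence $\sigma_j:=\sum_{l\ge j}2^{j-l}(\Phi_l+2^{-l})$ is square summable by (a). Integrating \eqref{ode} and using $e(t_1)=q(t_1)$, we obtain
\begin{equation}\label{osc}
|q(t)-e(t)|+|q(t)-q(\tilde t)|\lesssim\sigma_j\qquad\text{for }t,\tilde t\in I_j\cap[t_1,t_2].
\end{equation}
Write $q_j:=q(2^{-j})$ whenever $2^{-j}\in[t_1,t_2]$. If $I_j\subset[t_1,t_2]$, then $|e(t)-q_j|\lesssim\sigma_j$ on $I_j$. Since $B$ is convex, \eqref{ode} yields
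\[
q_{j+1}=q_j-\Gamma_j(q_j)+O(\sigma_j^2+2^{-j}).
\]
We absorb the terms $r_j$ by setting $\tilde q_j:=q_j+r_j(q_j)$. Then
\[
\bigl|\tilde q_{j+1}-\tilde q_j+d_j(\tilde q_j)\bigr|\lesssim\varrho_j,
\]
where
\[
\varrho_j:=\sigma_j^2+2^{-j}+\|\Gamma_j-d_j-r_{j+1}+r_j\|_{C^0(B)}+\sigma_j\|r_{j+1}\|_{C^1}+\|d_j\|_{C^1}\|r_j\|_{C^0}.
\]
By (a), $\sum_j\varrho_j<\infty$.

By (b), each $\Psi_{k,j}$ is a diffeomorphism of $\R^{N+1}$ whose inverse is $2$-Lipschitz. Put $y_j:=\Psi_{k,j}^{-1}(\tilde q_j)$. Then $|y_j-\tilde q_j|\le\delta$ and $\Psi_{k,j+1}(y_j)=\tilde q_j-d_j(\tilde q_j)$. Consequently, $|y_{j+1}-y_j|\lesssim\varrho_j$. Summing over $j$ and using \eqref{osc}, we conclude that
\[
|e(t)-q(t_1)|+|q(t)-q(t_1)|\lesssim\delta+\sum_{j\ge k}\varrho_j+\sup_{j\ge k}\bigl(\sigma_j+\|r_j\|_{C^0}\bigr).
\]
The right-hand side is as small as we wish if $\delta$ is small and $k$ is large.
\end{proof}

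\begin{proof}[Proof of Proposition \ref{ae}]
Condition (i) holds almost everywhere by Lebesgue's differentiation theorem. Each closed ball in $\HH$ is contained in a closed ball in $\HH$ with rational centre and radius. Hence (ii) holds almost everywhere by Lemmas \ref{mart} and \ref{velocity}.

Now assume \eqref{Dini} at $x$. Since $\varpi(r)\lesssim\varpi(\tilde r)$ for $r\le\tilde r\le2r$, we have $\sum_{k\ge0}\varpi(2^{-k})<\infty$, and (i) follows. By \eqref{V}, $\varpi$ is then bounded on $(0,\infty)$. Subtracting $V(x)$ in \eqref{Phi}, we obtain
\[
\Phi_k\lesssim\sum_{l\ge0}4^{-l}\varpi(2^{l-k}),
\]
so $\sum_k\Phi_k<\infty$. Therefore (a) and (b) hold with $d_k=r_k=0$, for every ball $B$.
\end{proof}

\section{Uniformity estimates for decomposition}\label{sec:mod}
In this section and the next, $u$ has the critical mass and is equipped with a decomposition such that
\begin{equation}\label{small}
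\lambda+\nu+\|\eps\|\le c,
\end{equation}
where $c$ is a small constant. The equality $\|Q+\eta\|_2=\|Q\|_2$ gives
\begin{equation}\label{mass}
(\eta,Q)_2=-\frac12\|\eps\|_2^2 .
\end{equation}

\begin{lemma}[Modulation equations]\label{modlemma}
If $u$ solves (NLS), then
\begin{gather}
|\Mod|\lesssim\|\eps\|^2+\kappa,\qquad|m_1|+|m_2|\lesssim\|\eps\|^2+\kappa\|\eps\|,\label{mod1}\\
\frac A4m_5=\|\eps\|_2^2-(R(\eta),\Lambda Q)_2-(\cV Q,\Lambda Q)_2+O(\kappa\|\eps\|+\|\eps\|^3),\label{mod2}\\
\frac M4m_4=-(R(\eta),\nabla Q)_2-(\cV Q,\nabla Q)_2+O(\kappa\|\eps\|+\|\eps\|^3).\label{mod3}
\end{gather}
In particular,
\begin{equation}\label{newton}
\lambda|z'-q|+\lambda^3|q'-D\nabla W(z)|\lesssim\|\eps\|^2+\kappa\|\eps\| .
\end{equation}
\end{lemma}

\begin{proof}
Pair \eqref{eqeta} with $\psi\in\cO$. The time derivative vanishes by \eqref{orth}. By Lemma \ref{pot},
\[
(\cM Q,\psi)_2=-(\eta,L\psi)_2+(R(\eta),\psi)_2+(\cV Q,\psi)_2+O\bigl((\kappa+|\Mod|)\|\eps\|\bigr).
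\]
By Proposition \ref{Qfacts}, \eqref{orth} and \eqref{mass}, the term $(\eta,L\psi)_2$ equals $\|\eps\|_2^2$ for $\psi=\Lambda Q$ and vanishes for the other $\psi\in\cO$. The table \eqref{table} and Lemma \ref{nonlin} give the first bound in \eqref{mod1}. The second bound follows because $(\cV Q,\psi)_2=0$ when $\psi$ is purely imaginary. The choices $\psi=\Lambda Q$ and $\psi=\partial_jQ$ give \eqref{mod2} and \eqref{mod3}. Finally, \eqref{newton} follows from \eqref{gradW} and the definition of $\Mod$.
\end{proof}

\section{Modified energy function}\label{sec:MEF}
Fix $\delta\in(0,1)$ and let $\Pi$ be given by Lemma \ref{trunc}. The constant $c$ in \eqref{small} will be small depending on $\delta$. In this section, $o(1)$ denotes a quantity that tends to zero with $c$ when $\delta$ is fixed. Constants without the subscript $\delta$ do not depend on $\delta$. Put
\[
Z(y):=\beta+by,\qquad G:=b\Lambda+\beta\cdot\nabla=Z\cdot\nabla+\frac{Nb}2 ,
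\]
and define
\[
\cI:=E(u)-h(z,q),\qquad J:=\frac12(iG\Pi\eta,\Pi\eta)_2,\qquad\cH:=\cI+\frac J{\lambda^2}.
\]
Clearly, $|J|\lesssim_\delta\nu\|\eps\|^2$. The first lemma concerns a fixed time and does not use the equation.

\begin{lemma}[Coercivity of $\cH$]\label{Hcoer}
There is a constant $C_0$, independent of $\delta$, such that
\[
\lambda^2|\cI|\le C_0(\|\eps\|^2+\kappa^2),\qquad\|\eps\|^2\le C_0(\lambda^2\cH+\kappa^2).
\]
\end{lemma}

\begin{proof}
Let $P:=Qe^{i\varphi}$. By scaling, Lemma \ref{hlemma} and the phase invariance of $F$,
\begin{align*}
\lambda^2\cI={}&(-\Delta P-f(P),\eps)_2+\frac12\|\nabla\eps\|_2^2-\int\bigl(F(Q+\eta)-F(Q)-f(Q)\re\eta\bigr)\\
&-(\cV Q,\eta)_2-\frac12(\cV\eps,\eps)_2 .
\end{align*}
Since $\nabla\varphi=Z/2$, we have
\[
-\Delta P-f(P)=e^{i\varphi}\Bigl(-Q-iGQ+\frac{|Z|^2}4Q\Bigr).
\]
By \eqref{orth} and \eqref{mass}, the first term in $\lambda^2\cI$ therefore equals $\frac12(1-|\beta|^2/4)\|\eps\|_2^2$. Lemmas \ref{nonlin} and \ref{pot} and \eqref{etaeps} now give
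\[
\lambda^2\cI=\frac12(L\eps,\eps)_2+O(\kappa\|\eps\|)+o(1)\|\eps\|^2 .
\]
This proves the first bound. Next, \eqref{etaeps}, \eqref{orth} and \eqref{mass} imply
\begin{equation}\label{almostorth}
(\eps,\psi)_2=o(1)\|\eps\|\qquad\text{for }\psi\in\{Q,\ y_jQ,\ |y|^2Q,\ i\rho\}.
\end{equation}
The second bound follows from \eqref{coer} and $J=o(1)\|\eps\|^2$.
\end{proof}

For the rest of this section, $u$ solves (NLS), and we assume in addition that
\begin{equation}\label{adiab}
b\ge0,\qquad\|\eps\|+\kappa\le\nu^{3/2}.
\end{equation}
We denote by $\cE$ any term of the form $O_\delta(\nu\kappa\|\eps\|)+o(1)\nu\|\eps\|^2$, and we put
\[
\cB(\zeta):=b(U\zeta,\zeta)_2+\frac12\bigl((Z\cdot\nabla U)\zeta,\zeta\bigr)_2 .
\]

\begin{lemma}[Derivative of $\cI$ in time]\label{Idiff}
We have $\lambda^4\cI'=-b\|\eps\|_2^2+\cB(\eps)+\cE$.
\end{lemma}

\begin{proof}
Conservation of energy gives $\cI'=-h'$. By \eqref{gradW} and the definition of $\Mod$,
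\[
\lambda^4h'=\frac A4b(m_5+bm_1)+\frac M4\beta\cdot(m_4+bm_2)+(\cV Q,\Lambda Q)_2(b+m_1)+(\cV Q,\nabla Q)_2\cdot(\beta+m_2).
\]
By \eqref{mod1} and \eqref{adiab}, the terms containing $m_1$ or $m_2$ are
\[
O\bigl((\nu^2+\kappa)(\|\eps\|^2+\kappa\|\eps\|)\bigr)=\cE .
\]
When we insert \eqref{mod2} and \eqref{mod3}, the terms containing $\cV Q$ cancel. This leaves
\[
\lambda^4h'=b\|\eps\|_2^2-(R(\eta),GQ)_2+\cE .
\]
Finally, $\frac2NQ^{-1}(GQ)U=bU+\frac12Z\cdot\nabla U$. Thus Lemma \ref{nonlin} and \eqref{etaeps} give $(R(\eta),GQ)_2=\cB(\eps)+\cE$.
\end{proof}

\begin{lemma}[Derivative of $J$ in time]\label{Jdiff}
We have
\[
\lambda^2J'=-b(L\Pi\eps,\Pi\eps)_2+b\|\Pi\eps\|_2^2-\cB(\Pi\eps)+O(\delta\nu\|\eps\|^2)+\cE .
\]
\end{lemma}

\begin{proof}
The operator $iG$ is symmetric, so
\[
\lambda^2J'=-\bigl(G\Pi\eta,\Pi(i\lambda^2\partial_t\eta)\bigr)_2+\frac{\lambda^2}2\bigl(i(b'\Lambda+\beta'\cdot\nabla)\Pi\eta,\Pi\eta\bigr)_2 .
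\]
By \eqref{mod1} and \eqref{adiab}, $\lambda^2(|b'|+|\beta'|)\lesssim\nu^2+|\Mod|\lesssim\nu^{3/2}$. Hence the last term is $\cE$.

Apply $\Pi$ to \eqref{eqeta}. Lemmas \ref{nonlin} and \ref{pot}, together with \eqref{mod1} and \eqref{etaeps}, give
\[
\|\Pi(i\lambda^2\partial_t\eta)-\Pi L\eps\|_2\lesssim_\delta\|\eps\|^2+\kappa+\nu\|\eps\|,\qquad\|G\Pi(\eta-\eps)\|_2\lesssim_\delta\nu^2\|\eps\| .
\]
Also, $\|G\Pi\eta\|_2\lesssim_\delta\nu\|\eps\|$ and $\|\Pi L\eps\|_2\lesssim_\delta\|\eps\|$. Therefore
\[
\lambda^2J'=-(G\Pi\eps,\Pi L\eps)_2+\cE .
\]
Since $\|\jy^{-1}G\Pi\eps\|_2\lesssim\nu\|\eps\|$ uniformly in $\delta$, Lemma \ref{trunc} allows us to replace $\Pi L$ by $L\Pi$ with an error $O(\delta\nu\|\eps\|^2)$. For $\zeta\in C_c^\infty$, integration by parts gives
\[
(G\zeta,L\zeta)_2=b\|\nabla\zeta\|_2^2+\frac12\bigl((Z\cdot\nabla U)\zeta,\zeta\bigr)_2=b(L\zeta,\zeta)_2-b\|\zeta\|_2^2+\cB(\zeta).
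\]
It remains to take $\zeta=\Pi\eps$.
\end{proof}

\begin{lemma}[Derivative of $\cH$ in time]\label{Hdiff}
There are a constant $C_1$, independent of $\delta$, and a constant $C_\delta$ such that
\[
\cH'\le\frac\nu{\lambda^4}\bigl(C_1\delta\|\eps\|^2+C_\delta\kappa^2\bigr).
\]
\end{lemma}

\begin{proof}
We have $\lambda^4\cH'=\lambda^4\cI'+\lambda^2J'-2(b+m_1)J$, and the last term is $\cE$. By Lemmas \ref{Idiff} and \ref{Jdiff},
\[
\lambda^4\cH'=-b\bigl(\|\eps\|_2^2-\|\Pi\eps\|_2^2\bigr)-b(L\Pi\eps,\Pi\eps)_2+\cB(\eps)-\cB(\Pi\eps)+O(\delta\nu\|\eps\|^2)+\cE .
\]
The first term is nonpositive. By Lemma \ref{trunc} and the decay of $U$, we have $|\cB(\eps)-\cB(\Pi\eps)|\lesssim\delta\nu\|\eps\|^2$. By Lemma \ref{trunc}, \eqref{almostorth} and \eqref{coer},
\[
(L\Pi\eps,\Pi\eps)_2\ge-C(\delta^2+o(1))\|\eps\|^2 .
\]
Since $0\le b\le\nu$, the claim follows by applying Young's inequality to $\kappa\|\eps\|$ and taking $c$ small.
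\end{proof}

\section{Bootstrap}\label{sec:boot}
The loss $C_1\delta$ in Lemma \ref{Hdiff} is arbitrarily small. This is why we need no correction of the profile.

\begin{proposition}[Estimate of the remainder]\label{remainder}
Let $K\ge1$ and $\theta>0$. There are $c,C>0$ with the following property. Let $u$ be a solution with a decomposition on $[t_1,t_2]$ such that $\eps(t_1)=0$. Suppose that \eqref{small} and \eqref{adiab} hold on $[t_1,t_2]$, together with
\[
0<|q|\le Ka,\qquad\kappa\le K\lambda^{1+\theta}.
\]
Then $\lambda'\ge a/2$ and $\|\eps\|\le C\lambda^{1+\theta}$ on $[t_1,t_2]$.
\end{proposition}

\begin{proof}
Since $\eps(t_1)=0$, the solution has the critical mass, and $\cH(t_1)=0$. Choose $\delta$ so that $\theta_1:=2KC_0C_1\delta\le\theta$, and then choose $c$ small. By \eqref{mod1} and \eqref{adiab},
\[
|\lambda'-a|\lesssim\nu^3/\lambda=\nu^2|q| .
\]
Hence $\lambda'\ge a/2\ge\nu/(2K\lambda)$. Lemmas \ref{Hdiff} and \ref{Hcoer} give
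\[
\cH'\le2K\frac{\lambda'}{\lambda^3}\bigl(C_1\delta\|\eps\|^2+C_\delta\kappa^2\bigr)\le\frac{\lambda'}\lambda\bigl(\theta_1\cH+C\lambda^{2\theta}\bigr).
\]
Thus $(\lambda^{-\theta_1}\cH)'\le C\lambda^{2\theta-\theta_1-1}\lambda'$, and integration yields $\cH\lesssim\lambda^{2\theta}$. We conclude by Lemma \ref{Hcoer}.
\end{proof}

\begin{lemma}[Uniform estimates at a regular point]\label{uniform}
Suppose that $0\in\mathcal R$ and $V(0)=0$. Let $q_*=(v_*,a_*)\in\HH$. There is $\tau>0$ such that, for every $t_1\in(0,\tau)$, the solution with $u(t_1)=Q_{t_1q_*,q_*,0}$ has a decomposition on $[t_1,\tau]$ satisfying \eqref{small} and
\[
\|\eps\|\lesssim t^2,\qquad\kappa\le t^2\varsigma(t),\qquad|z/t-q_*|+|q-q_*|\le\min\{a_*/4,\varsigma(t)\}.
\]
Here the implicit constant and the bounded function $\varsigma$ are independent of $t_1$, and $\varsigma(t)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
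Let $B$ be the closed ball with centre $q_*$ and radius $a_*/2$. The function $\varpi$ of Definition \ref{regular} is bounded and tends to zero at the origin. Splitting the integral that defines $\kappa$ into dyadic annuli, we obtain
\[
\kappa(te)\lesssim t^2\sum_{l\ge0}2^{-l}\varpi(2^lt)=o(t^2),\qquad\text{uniformly for }e\in B .
\]
Let $[t_1,t_2]\subset[t_1,\tau]$ be the maximal interval on which the decomposition of Lemma \ref{declemma} exists and
\begin{equation}\label{boot}
z/t\in B,\qquad q\in B,\qquad\|\eps\|\le t^{7/4}.
\end{equation}
On this interval, $\lambda\approx\nu\approx t$, $|q|\lesssim a$ and $\kappa\lesssim\lambda^2$. If $\tau$ is small, Proposition \ref{remainder} applies with $\theta=1$ and gives $\|\eps\|\lesssim t^2$. By \eqref{newton},
\[
|z'-q|\lesssim t^3,\qquad|q'-D\nabla W(z)|\lesssim t .
\]
Thus \eqref{pseudo} holds if $\tau$ is small. After decreasing $\tau$ once more, the regularity of the origin gives $|z/t-q_*|+|q-q_*|\le a_*/4$.

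All the conditions in \eqref{boot} have been strictly improved. By continuity and Lemma \ref{declemma}, $t_2=\tau$. Applying Definition \ref{regular} (ii) with arbitrary $\delta$ produces the function $\varsigma$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{rates}}\label{sec:proof}

\begin{lemma}[Passage to the limit]\label{limit}
Let $-\infty\le T<\tau$ and $\theta>0$. Let $u_n$ be critical-mass solutions with decompositions on intervals that exhaust $(T,\tau]$. Suppose that they satisfy \eqref{small} and
\[
\|\eps_n\|+\kappa(z_n)\le C\lambda_n^{1+\theta}.
\]
Suppose also that, on each compact subinterval of $(T,\tau]$, $(z_n,q_n)$ stays in a fixed compact subset of $\HH\times\R^{N+1}$ for large $n$.

Then a subsequence of $(z_n,q_n,\gamma_n)$ converges locally uniformly, modulo $2\pi$ in $\gamma_n$, to continuous functions $(z,q,\gamma)$. These are the parameters of a decomposition of a solution $u$ on $(T,\tau]$, with $\|\eps\|\le C\lambda^{1+\theta}$. If $\lambda(t)\to0$ as $t\searrow T$, then $u$ has the critical mass and
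\[
E(u)=h(z(t),q(t))+O(\lambda(t)^{2\theta}).
\]
\end{lemma}

\begin{proof}
By \eqref{mod1}, the derivatives of the parameters are locally bounded, uniformly in $n$. Moreover, $u_n$ is locally bounded in $L_t^\infty H^1$, and hence $\partial_tu_n$ is locally bounded in $L^\infty_tH^{-1}$. By the Arzel\`a--Ascoli theorem, along a subsequence the parameters converge and $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t$.

The convergence is strong in $L^{2+4/N}_{\rm loc}$, and multiplication by $V$ is bounded from $H^1$ to $H^{-1}$. Therefore $u$ solves (NLS) and belongs locally to $L^\infty_tH^1\cap W_t^{1,\infty}H^{-1}$. By uniqueness, it is the usual $H^1$ solution, so its mass and energy are conserved.

Since $\eps_n(t)\rightharpoonup\eps(t)$ in $H^1$ and $\kappa$ is continuous on $\HH$, the conditions \eqref{orth} and \eqref{small} and the bounds on $\eps$ and $\kappa$ pass to the limit. If $\lambda(t)\to0$, then
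\[
\bigl|\|u\|_2-\|Q\|_2\bigr|\le\|\eps(t)\|_2\to0,
\]
so $u$ has the critical mass. The formula for the energy follows from Lemma \ref{Hcoer}.
\end{proof}

We shall also use time reversal. If $u$ is a solution with parameters $(z,q,\gamma)$, then $\overline{u(-t)}$ is a solution with the same mass and energy, and with parameters $(z(-t),-q(-t),-\gamma(-t))$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal R$ be the set of regular points. By Proposition \ref{ae}, it has full measure and contains the points satisfying \eqref{Dini}. Fix $x_0\in\mathcal R$. After a translation, we may assume that $x_0=0$. Multiplying $u$ by $e^{-iV(0)t}$ replaces $V$ by $V-V(0)$. This leaves $\nabla W$ unchanged and increases the energy by $\frac M2V(0)$. Thus we may also assume that $V(0)=0$.

Apply Lemma \ref{uniform} with $q_*=(-v_0,a_0)$ and a sequence of initial times tending to zero. Lemma \ref{limit} with $\theta=1$ gives a critical-mass solution on $(0,\tau]$ such that
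\[
\|\eps(t)\|\lesssim t^2,\qquad z(t)/t\to q_*,\qquad q(t)\to q_*\qquad(t\searrow0).
\]
Since $|W(z(t))|\lesssim\kappa/\lambda^2\to0$, its energy is
\[
\lim_{t\searrow0}h(z(t),q(t))=\frac{Aa_0^2+M|v_0|^2}8 .
\]
By \eqref{etaeps}, $\|u(t)-Q_{z,q,\gamma}\|\lesssim t$, so $\|\nabla u(t)\|_2\to\infty$. Reversing time completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{energy}]
The lower bound follows from \eqref{GN}. If $E_0>E_*$, then the set $\{V>-2E_0/M\}$ has positive measure, so it contains a point $x_0\in\mathcal R$ with $E_0+\frac M2V(x_0)>0$. Apply Theorem \ref{main} with $v_0=0$ and $Aa_0^2=8E_0+4MV(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
Since $V\in L^p_{\rm loc}$, we have $\alpha p>-N$. In the integrals defining $\kappa(0,\lambda)$ and $W(0,\lambda)$, the region where $|\lambda y|$ exceeds a fixed constant contributes an amount that is exponentially small in $1/\lambda$. Hence, as $\lambda\to0$,
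\begin{equation}\label{Wasym}
\kappa(0,\lambda)\lesssim\lambda^{2+\alpha},\qquad W(0,\lambda)=\frac A4\omega^2\lambda^\alpha(1+o(1)).
\end{equation}
Fix a small $\lambda_0>0$ and a sequence $\ell_n\searrow0$. Let $u_n$ be the solution whose initial value is $Q_{(0,\ell_n),(0,a),0}$, where $a>0$ is chosen so that $h=0$. Then $E(u_n)=0$. The solution is even, and the uniqueness in Lemma \ref{declemma} forces $\xi=v=0$.

Consider the maximal forward interval on which the decomposition exists and
\[
\lambda\le\lambda_0,\qquad\frac12\omega\lambda^{\alpha/2}\le a\le2\omega\lambda^{\alpha/2},\qquad\|\eps\|\le\lambda^{\frac78(2+\alpha)}.
\]
There $\nu\approx\lambda^{(2+\alpha)/2}$. If $\lambda_0$ is small, Proposition \ref{remainder} applies with $\theta=1+\alpha>0$. It shows that $\lambda$ increases and that $\|\eps\|\lesssim\lambda^{2+\alpha}$. By Lemma \ref{Hcoer},
\[
h=-\cI=O(\lambda^{2+2\alpha})=o(\lambda^\alpha).
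\]
Together with \eqref{Wasym} and \eqref{newton}, this gives
\begin{equation}\label{law}
a=\omega\lambda^{\alpha/2}(1+o(1)),\qquad\lambda'=\omega\lambda^{\alpha/2}(1+o(1)),
\end{equation}
where $o(1)\to0$ as $\lambda\to0$, uniformly in $n$. The bounds on $a$ and $\eps$ are thus strictly improved. Hence $\lambda$ reaches $\lambda_0$ after a finite time $T_n$. Translate time so that $u_n$ is defined on $[-T_n,0]$ and $\lambda_n(0)=\lambda_0$.

Let $\mathcal F$ be a primitive of $\omega^{-1}\lambda^{-\alpha/2}$, chosen with $\mathcal F(0)=0$ if $\alpha<2$. By \eqref{law}, $(\mathcal F(\lambda_n))'=1+o(1)$, and this derivative lies in $[\frac12,2]$. Along a subsequence, $T_n\to T_\infty\in(0,\infty]$, and $T_\infty$ is finite exactly when $\alpha<2$. More precisely,
\[
\mathcal F(\lambda_n(t))-\mathcal F(\ell_n)\approx t+T_n,\qquad\mathcal F(\lambda_0)-\mathcal F(\lambda_n(t))\approx|t| .
\]
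We use the first relation if $\alpha<2$ and the second if $\alpha\ge2$. It shows that $\lambda_n$ is bounded below on compact subintervals of $(-T_\infty,0]$, and that any limit $\lambda(t)$ tends to zero as $t\searrow-T_\infty$.

Lemma \ref{limit} now gives an even critical-mass solution. Its energy is $O(\lambda(t)^{2+2\alpha})$ for every $t$, and is therefore zero. By \eqref{etaeps},
\[
\|u-Q_{z,q,\gamma}\|\lesssim\lambda^{1+\alpha}\to0,
\]
and $\lambda\|\nabla u\|_2\to\|\nabla Q\|_2$ because $\nu\to0$. The relation $(\mathcal F(\lambda))'=1+o(1)$ passes to the limit in integrated form. Reversing time, and translating it if $T_\infty$ is finite, we obtain (i)--(iii). Note that $\omega=2\sqrt{V_0}$ when $\alpha=2$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{optimal}}
Choose open sets $O_1\supset O_2\supset\dots\supset\mathcal N$ with $|O_k|\le2^{-k}$, and put $V:=-\sum_{k\ge1}1_{O_k}$. Then $\|V\|_r\le\sum_k2^{-k/r}<\infty$ for $1\le r<\infty$. Suppose that $u$ has the critical mass and that $|u(t_n)|^2\rightharpoonup M\delta_{x_0}$ with $x_0\in\mathcal N$. By \eqref{GN} and conservation of energy, for every $k$,
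\[
E(u)\ge\liminf_{n\to\infty}\frac k2\int_{O_k}|u(t_n)|^2\ge\frac{kM}2 .
\]
This is impossible, since $E(u)$ is finite. \qed

\end{document}
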